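\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{step}{Step}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\title{Existence and nonexistence of extremal functions\\
for the sharp $L^2$-Nash inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a sharp curvature condition for the existence of extremal functions for
the sharp $L^2$-Nash inequality. It covers all metrics of constant scalar
curvature. We also show that every conformal class contains metrics without
extremal functions, and that Humbert's sufficient condition is necessary for an
open dense set of metrics.
\end{abstract}

\section{Introduction}
This paper belongs to the study of best constants in Sobolev type inequalities on
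manifolds, for which we refer to Hebey \cite{heb}. Once both constants of such an
inequality are optimal, one asks whether equality can occur. For the Sobolev
inequality, Djadli and Druet \cite{dd} gave conditions under which it does, and
Hebey and Vaugon \cite{hv} found metrics for which it does not. For the $L^2$-Nash
inequality, Humbert \cite{h2} proved a sufficient condition, and left open whether
extremal functions can fail to exist. We answer this question, and we determine
how far the local geometry decides existence.

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold without
boundary, of dimension $n\geq2$. We write $S_g$, $E_g$, $W_g$ for the scalar,
trace-free Ricci and Weyl curvatures, and $\Delta_g=\mathrm{div}_g\nabla$ (the
opposite of the sign in \cite{h2}). Let $\B$ be the unit ball of $\R^n$, $\omega$
its volume, and $\lambda$ its first nonzero radial Neumann eigenvalue. Set
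$$N=n+2,\quad \gamma=\Big(\frac{N}{2\omega}\Big)^{\frac2n},\quad
A_0=\frac{N\gamma}{n\lambda},\quad
c_n=\frac{\gamma}{6n}\Big(\frac2N+\frac{n-2}{\lambda}\Big).$$
By Carlen and Loss \cite{cl}, $A_0$ is the best constant in the Euclidean Nash
inequality. Let $B_0(g)$ be the least constant such that, for all $u\in H^1(M)$,
$$\Big(\int_Mu^2dv_g\Big)^{1+\frac2n}\leq
\Big(A_0\int_M|\nabla u|_g^2dv_g+B_0(g)\int_Mu^2dv_g\Big)
\Big(\int_M|u|\,dv_g\Big)^{\frac4n}.$$
An \emph{extremal function} is a function $u\not\equiv0$ giving equality. Humbert
\cite{h1}, following work of Druet, Hebey and Vaugon \cite{dhv}, proved that
$B_0(g)$ is finite and that
\begin{equation}\label{low}
B_0(g)\geq\max\Big(Vol_g(M)^{-\frac2n},\ c_n\max_MS_g\Big).
\end{equation}
The main theorem of \cite{h2} says that extremal functions, of class $C^{1,a}$ for
$0<a<1$, exist as soon as
\begin{equation}\tag{H}
B_0(g)>c_n\max_MS_g.
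\end{equation}
Since $B_0(g)$ is in general unknown, (H) is checked in \cite{h2} through the
volume bound in (\ref{low}), for instance when $S_g\leq0$. Later, Ceccon and
Dur\'an \cite{cd} obtained extremal functions with no geometric assumption for
variants in which $\|\nabla u\|_2$ and $\|u\|_2$ are raised to a power less than
$2$. This excludes the inequality above.

Our results involve the curvature invariant
$$Q_g=\Delta_gS_g+\frac16|W_g|^2+\frac{Y}{18\tau}|E_g|^2+\frac{NX}{18n\tau}S_g^2,$$
where the two middle terms are omitted if $n=2$, and where
\begin{align*}
\tau&=\frac{\lambda}{n+4}+\frac{n-4}{3}+\frac{(n^2-4)(n-4)}{6\lambda},\\
X&=\frac{2(6n^3+11n^2-18n+28)}{(n-1)(n+4)N^3}\,\lambda-\frac{n+1}{n-1}
-\frac{20(n-2)}{N^2}\\
&\qquad-\frac{n-2}{\lambda}\Big(\frac{(n-3)(n-4)}{2(n-1)}+\frac{10n}{N}\Big),\\
Y&=4n+14-\frac{8\lambda}{n+4}-\frac{(n^2-4)(n-4)}{2\lambda}+\frac{12\tau}{n-2}
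\qquad(n\geq3).
\end{align*}

\begin{theorem}
The constants $\tau$, $X$, $Y$ are positive. If, at some maximum point $p$ of
$S_g$, we have $S_g(p)\leq0$ or $Q_g(p)>0$, then {\rm(H)} holds and there exist
extremal functions of class $C^{1,1}$.
\end{theorem}

One might hope that no hypothesis is needed at all. This is false on every
manifold. Give the space of smooth metrics on $M$ the $C^\infty$ topology. Let
$\mathcal E$ be the set of metrics having an extremal function, and
$\mathcal H\subset\mathcal E$ the set of metrics satisfying (H).

\begin{theorem}
\begin{enumerate}
\item[(i)] $\mathcal H$ is the interior of $\mathcal E$, and
$\mathcal E\setminus\mathcal H$ is nowhere dense. In particular, for an open dense
set of metrics, extremal functions exist if and only if {\rm(H)} holds.
\item[(ii)] There is an open set of metrics without extremal functions which meets
every conformal class. Every metric is a $C^1$ limit of metrics of this set which
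are conformal to it.
\item[(iii)] Every conformal class contains a metric $g$ which has an extremal
function although $B_0(g)=c_n\max_MS_g$.
\end{enumerate}
\end{theorem}

The last theorem shows that the threshold $Q_g=0$ in theorem 1 is the exact one.

\begin{theorem}
Let $\hat g$ be a smooth metric defined near a point $p\in M$. Assume that
$S_{\hat g}$ has a local maximum at $p$, with $S_{\hat g}(p)>0$ and
$Q_{\hat g}(p)<0$. Then there is a smooth metric on $M$, equal to $\hat g$ near
$p$, whose scalar curvature attains its global maximum at $p$, and which has no
extremal function.
\end{theorem}

Let us describe the proofs. The constant $B_0(g)$ is the supremum of a functional
$J_g$. We show that its best value on functions concentrating at a point $y$, at
scale $t$, is
$$c_nS_g(y)+d_nQ_g(y)\,t^2+o(t^2),\qquad d_n=\frac{\gamma\tau}{10nN\lambda}.$$
The lower bound gives theorem 1. For scalar-flat metrics, this lower bound was
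obtained by Cheng and Lu \cite{chl} in their work on local rigidity. The corrector
$z_2$ of step 3 and the positivity of the coefficients of $|W_g|^2$ and $|E_g|^2$
are due to them; we include short proofs. In our problem the relevant case is
$S_g(y)>0$, and we need in addition a radial corrector, the sign of the coefficient
of $S_g^2$, and the matching upper bound.

For nonexistence, we modify a metric in a ball of radius $\eps\to0$, so that
extremal functions would have to concentrate. Their scale $t$ may be comparable to
$\eps$ or larger, and then the expansion above does not apply. We use instead the
following fact (step 9): up to $O(t^2)$, the value of $J$ is at most $c_n$ times
an average of the scalar curvature against a \emph{positive} kernel. Such an
average stays below a sharp peak of the scalar curvature, at every scale. This
takes the place of the conformal invariance used in \cite{hv}.

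Since $X$ and $Y$ are positive, theorem 1 has the following consequence.

\begin{cor}
If $\Delta_gS_g$ vanishes at some maximum point of $S_g$, there exist extremal
functions. In particular, they exist on every compact manifold of constant scalar
curvature.
\end{cor}

For the Sobolev inequality and $n\geq4$, the case of constant scalar curvature is
in \cite{dd}. Theorems 1 and 3 decide whether the germ of a metric at a maximum
point $p$ of its scalar curvature forces existence, except when $S_g(p)>0$ and
$Q_g(p)=0$. We make no claim about these borderline germs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of theorem 1}
We denote by $\xi$ the Euclidean metric and by $B(y,r)$ a coordinate ball, and we
set $r=|x|$. Integrals with no measure indicated are Lebesgue integrals over
$\R^n$. For a metric $h$ and a function $v\not\equiv0$, let
$$I_1=\int|v|\,dv_h,\qquad I_2=\int v^2dv_h,\qquad I_\nabla=\int|\nabla v|_h^2dv_h,$$
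$$J_h(v)=\Big(\frac{I_2}{I_1^2}\Big)^{\frac2n}-A_0\frac{I_\nabla}{I_2},\qquad
\cL_h(v)=I_\nabla+2\lambda I_1-\lambda I_2 .$$
Then $B_0(g)=\sup J_g$, and the extremal functions are the maximizers. As
$J_g(|u|)=J_g(u)$, we always take them nonnegative. Note that
$J_{t^{-2}g}(\alpha u)=t^2J_g(u)$ for $t,\alpha>0$.

Let $\psi$ be the radial solution of $\Delta\psi+\lambda\psi=0$ with $\psi(1)=-1$.
Then $\psi'(1)=0$, $\psi'<0$ on $(0,1)$, and $\sqrt\lambda$ is the first positive
zero $j_{n/2}$ of the Bessel function of order $n/2$. Let $U=1+\psi$ in $\B$ and
$U=0$ outside. Thus $U\in C^{1,1}(\R^n)$ and
$\Delta U+\lambda U=\lambda\mathbf 1_\B$. The theorem of Carlen and Loss \cite{cl}
states that $J_\xi\leq0$ on $H^1\cap L^1(\R^n)$, with equality exactly for the
multiples, translates and dilates of $U$.

We say that $v$ is \emph{normalized} for $h$ if $I_1=\omega$ and $I_2=N\omega/2$.
Given $u$ and $g$, there are unique $t,\alpha>0$ such that $v=\alpha u$ is
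normalized for $h=t^{-2}g$. If $u$ is extremal, then
\begin{equation}\label{EL}
|\Delta_hv+\lambda_vv|\leq\lambda\ \hbox{ on }M,\qquad
\Delta_hv+\lambda_vv=\lambda\ \hbox{ on }\{v>0\},
\end{equation}
where $\lambda_v=2\lambda/N+I_\nabla/I_2$. Indeed, expand
$J_h(v+s\phi)\leq J_h(v)$ to first order, using
$|v+s\phi|\leq v+|s||\phi|$. This gives
$|\int(\la\nabla v,\nabla\phi\ra_h-\lambda_vv\phi)dv_h|\leq\lambda\int|\phi|dv_h$,
which is the first relation. Hence $v\in W^{2,p}$ for all finite $p$, the set
$\{v>0\}$ is open, and variations supported in it give the second relation.

For a radial function $f$, let $\la f\ra=\int_0^1fr^{n-1}dr$, so that
$\int_\B f=n\omega\la f\ra$. We define
$$\ell=U'^2+2\lambda U-\lambda U^2,\qquad m(r)=\int_r^\infty U'(s)^2\frac{ds}{s},
\qquad \mu=\frac16+\frac{(n-2)(n-4)}{12\lambda}.$$

\begin{step}
We have $\ell=2U'^2-2(n-1)m$, and
\begin{gather*}
\la\psi\ra=0,\quad \la r^2\psi\ra=-\frac2\lambda,\quad \la\psi^2\ra=\frac12,\quad
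\la\psi'^2\ra=\frac\lambda2,\quad \la r^2\psi^2\ra=\mu,\\
\la r^2\ell\ra=\frac\lambda N+\frac{n-2}2,\qquad
\la r^2\psi'^2\ra=\frac N6\la r^2\ell\ra=\lambda\mu+\frac{n-2}2,\\
\la r^4\ell\ra=\frac{\lambda}{n+4}+2N\mu-2=\tau .
\end{gather*}
\end{step}

\noindent Both sides of the first identity vanish for $r\geq1$, and they have the
same derivative by the equation of $\psi$. The first two moments follow from
Green's formula. Next, $\la r^jm\ra=\la r^j\psi'^2\ra/(n+j)$, and in $\B$ we have
$\ell=\psi'^2-\lambda\psi^2+\lambda=\lambda+\frac12\Delta(\psi^2-1)$. Hence
\begin{align*}
\la r^j\ell\ra&=\frac{\lambda}{n+j}+\frac{j(n+j-2)}2\la r^{j-2}(\psi^2-1)\ra\\
&=\frac{2(j+1)}{n+j}\la r^j\psi'^2\ra
=\la r^j\psi'^2\ra-\lambda\la r^j\psi^2\ra+\frac\lambda{n+j},
\end{align*}
the term with $r^{j-2}$ being absent if $j=0$. Taking $j=0,2,4$ in turn proves
step 1.

In particular $U$ is normalized for $\xi$, with $I_\nabla=n\lambda\omega/2$. Let
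$$\Lambda=\frac{2\gamma}{n\lambda\omega},\qquad\hbox{so that}\qquad
c_n=\frac{\Lambda\omega}6\la r^2\ell\ra,\qquad d_n=\frac{\Lambda\omega\tau}{20N}.$$
Suppose that the integrals $I_1,I_2,I_\nabla$ of $(v,h)$ are those of $(U,\xi)$
multiplied by $1+e_1$, $1+e_2$, $1+e_\nabla$, with $e_1,e_2,e_\nabla$ small. Then
$$J_h(v)=\gamma\Big((1+e_2)^{\frac2n}(1+e_1)^{-\frac4n}-\frac{1+e_\nabla}{1+e_2}\Big),$$
and therefore
\begin{equation}\label{JL}
J_h(v)=-\Lambda\big(\cL_h(v)-\cL_\xi(U)\big)+O\big(e_1^2+e_2^2+|e_2e_\nabla|\big).
\end{equation}

\begin{step}
Let $q(z)=\int(|\nabla z|^2-\lambda z^2)$. If $z\in H_0^1(\B)$ and $\int z=0$, then
$q(z)\geq0$. If moreover $q(z)=0$ and $\int xz=0$, then $z=0$.
\end{step}

\noindent Decompose $z$ in spherical harmonics. The radial part has mean zero, so
$q$ is nonnegative on it by the definition of $\lambda$. Equality requires a
multiple of $\psi$, which must be $0$ since $\psi(1)\neq0$. In degree one, $-\psi'$
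is a positive solution of the radial Dirichlet problem with eigenvalue $\lambda$,
hence it is the ground state. In higher degrees the first Dirichlet eigenvalue is
strictly larger. So $q(z)\geq0$, with equality only for linear combinations of the
$\partial_iU$. As $\int x^j\partial_iU=-\omega\delta_i^j$, step 2 follows.
\medskip

Now fix a point $y$, and let $h$ be the pull-back of $t^{-2}g$ by
$x\mapsto\exp_y(tx)$. On $B(0,2)$ we have $h=\xi+O(t^2)$ and $dv_h=\theta\,dx$,
with $\theta=1+t^2\theta_2+t^3\theta_3+t^4\theta_4+O(t^5)$ in $C^1$. Here
$\theta_j$ is a homogeneous polynomial of degree $j$. With all curvatures
evaluated at $y$,
$$\theta_2=-\frac{S}{6n}r^2-\frac16P,\qquad P=E_{ij}x^ix^j.$$
By Gray \cite{gray}, the mean value of $360\,nN\,\theta_4$ on the unit sphere is
$-3|Rm|^2+8|Ric|^2+5S^2-18\Delta S$, that is
\begin{equation}\label{gray}
-18\Delta S-3|W|^2+\Big(8-\frac{12}{n-2}\Big)|E|^2+\frac{(5n-7)N}{n(n-1)}S^2 .
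\end{equation}
Again the terms in $W$ and $E$ are absent if $n=2$. Let
$$G(z)=q(z)-2\int z\,\nabla U\cdot\nabla\theta_2,$$
$$\mathcal A=\Big\{z\in H_0^1(\B):\ \int z=-\int U\theta_2,\ \
2\int Uz=-\int U^2\theta_2\Big\}.$$

\begin{step}
We have $\displaystyle\min_{\mathcal A}G+\int\ell\theta_4
=-\frac{\omega\tau}{20N}\,Q_g(y)$.
\end{step}

\noindent We exhibit a minimizer. Let
$\zeta=-\frac12r^2\psi+C_1+C_2\psi+C_3r\psi'$, where
$$C_1=-\frac{2n}{N^2}-\frac{n(n-2)}{N\lambda},\qquad C_2=C_1+\frac12,\qquad
C_3=\frac n{N^2}-\frac{2n}{N\lambda}.$$
Since $(\Delta+\lambda)(r^2\psi)=2n\psi+4r\psi'$ and
$(\Delta+\lambda)(r\psi')=-2\lambda\psi$,
$$(\Delta+\lambda)\zeta=-2r\psi'+\lambda C_1-(n+2\lambda C_3)\psi,\qquad\zeta(1)=0.$$
Integration by parts and step 1 give $\la r\psi'\ra=-1$,
$\la r\psi\psi'\ra=\frac{2-n}4$ and $\la r^3\psi\psi'\ra=\frac{1-N\mu}2$. Hence
$$\la\zeta\ra=\frac2\lambda-\frac1N,\qquad\la\psi\zeta\ra=\frac1{2N}-\frac\mu2,$$
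$$\la r\psi'\zeta\ra=\frac{N\mu-1}4-C_1-\frac{n-2}4C_2
+C_3\Big(\lambda\mu+\frac{n-2}2\Big).$$
The first two relations say that $\la\zeta\ra=-\la r^2U\ra$ and
$2\la U\zeta\ra=-\la r^2U^2\ra$. Next, as in \cite{chl}, let
$$z_2=\frac1{12}\Big(P\psi+\frac1\lambda E_{ij}\partial_i\partial_j\psi\Big)
=\frac P{12}\Big(\psi-\frac{\psi}{r^2}-\frac{n\psi'}{\lambda r^3}\Big).$$
It vanishes on $\partial\B$, it is orthogonal to radial functions, and
$(\Delta+\lambda)z_2=P\psi'/(3r)$.

Thus $z_*=-\frac S{6n}\zeta+z_2$ belongs to $\mathcal A$, and
$(\Delta+\lambda)z_*+\nabla U\cdot\nabla\theta_2$ is a linear combination of $1$
and $U$ in $\B$. For $z\in\mathcal A$ we get $G(z)=G(z_*)+q(z-z_*)$, so $z_*$ is a
minimizer by step 2. The two parts of $z_*$ contribute separately to $G(z_*)$. The
radial part gives $n\omega S^2G_0/(36n^2)$, where
\begin{align*}
G_0&=-2\la r\psi'\zeta\ra-\lambda C_1\la\zeta\ra+(n+2\lambda C_3)\la\psi\zeta\ra\\
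&=\frac{n(n+6)}{N^2}-(n+1)\mu-\frac{n(n+4)}{2N^3}\lambda+\frac{n(n-2)}{N\lambda}.
\end{align*}
The mean value of $P^2$ on the unit sphere is $2|E|^2/(nN)$, so the other part
gives
$$\int_\B\frac{z_2P\psi'}{3r}
=\frac{\omega|E|^2}{18N}\Big\la r^3\psi\psi'-r\psi\psi'-\frac n\lambda\psi'^2\Big\ra
=-\frac{\omega|E|^2}{360N}(5n+10N\mu).$$
Finally, $\int\ell\theta_4$ is the product of (\ref{gray}) by $\omega\tau/(360N)$.
Step 3 follows by adding these three terms, because
$$X=-\frac{5n-7}{n-1}\tau-10G_0,\qquad Y=5n+10N\mu-\Big(8-\frac{12}{n-2}\Big)\tau .$$

\begin{step}
The constants $\tau$, $X$ and $Y$ are positive.
\end{step}

\noindent Let $\nu=n/2$. By Qu and Wong \cite{qw} and by Chambers \cite{cha}
respectively,
$$\nu+1.85\,\nu^{1/3}<j_\nu<\sqrt{\nu+1}\,\big(\sqrt{\nu+2}+1\big).$$
The left-hand inequality and the arithmetic-geometric mean inequality give
$\lambda-\nu^2>3.7\nu^{4/3}+3.4\nu^{2/3}>7\nu$. Thus
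$\lambda>\lambda_*:=n(n+14)/4$. This gives $\tau>0$ for $n=2,3$, and $\tau>0$ is
obvious for $n\geq4$.

For each integer $n\geq2$, the expression defining $X$ increases with $\lambda$.
Its value at $\lambda_*$ is
$$\frac{n^3(5n^3+98n^2-864n+808)+(8464n^2-10368n+3072)}{2n(n-1)(n+4)(n+14)N^3}.$$
Both brackets in the numerator are positive for $n\geq6$. For $n=2,3,4,5$ the
numerator equals $12288$, $27435$, $48384$, $108207$. Hence $X>0$.

Let $n\geq3$ and $b=8\lambda/(n+4)$. The two bounds on $\lambda$ give
$0<b-2n-7<1+8(\nu+1)/\sqrt{\nu+2}$. Using $16/\sqrt{\nu+2}<9$, we obtain
\begin{align*}
b\Big(Y-\frac{12\tau}{n-2}\Big)&=60n-63+\frac{384}{n+4}-(b-2n-7)^2\\
&>47\nu-73+\frac{128}{\nu+2}>0 .
\end{align*}
Hence $Y>0$.

\begin{step}
End of the proof of theorem 1.
\end{step}

\noindent Let $h$ be as above, and let $v=U+w\geq0$ with $w\in H_0^1(B(0,2))$. By
the Gauss lemma, $|\nabla U|_h=|\nabla U|$ and
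$\la\nabla U,\nabla w\ra_h=\nabla U\cdot\nabla w$. Integrating by parts,
$$\cL_h(v)=\int\ell\theta-2\int w\nabla U\cdot\nabla\theta
+2\lambda\int_{r>1}v\theta+\int\big(|\nabla w|_h^2-\lambda w^2\big)\theta .$$
Now $\int\ell\theta_3=0$ and $-\Lambda\int\ell\theta_2=c_nS_g(y)$. If $w=t^2z$ with
$z$ bounded in $H^1$, it follows that
\begin{multline}\label{exp}
-\Lambda\big(\cL_h(v)-\cL_\xi(U)\big)=c_nS_g(y)t^2
-\Lambda\Big(G(z)+\int\ell\theta_4\Big)t^4\\
-2\lambda\Lambda\int_{r>1}v\theta+O(t^5).
\end{multline}
This is uniform in $y$, and along sequences of metrics converging in $C^\infty$.

Let $p$ be as in theorem 1. If $S_g(p)\leq0$, then (H) follows from (\ref{low}).
Assume $Q_g(p)>0$ and take $y=p$. The set $\mathcal A\cap C_c^\infty(\B)$ is dense
in $\mathcal A$, so by step 3 it contains a function $z$ with
$G(z)+\int\ell\theta_4<0$. For small $t$, the function $v=U+t^2z$ is nonnegative
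and supported in $\overline\B$. Moreover $e_1,e_2=O(t^3)$ since $z\in\mathcal A$,
and $e_\nabla=O(t^2)$. By (\ref{JL}) and (\ref{exp}),
$B_0(g)\geq t^{-2}J_h(v)>c_nS_g(p)$ for small $t$. So (H) holds, and there is an
extremal function by \cite{h2}.

Its regularity follows from (\ref{EL}) as in the obstacle problem \cite{caf}. Let
$v$ solve (\ref{EL}), and let $x$ be at a small distance $d>0$ from $\{v=0\}$. As
$v\geq0$ has bounded Laplacian, the Harnack inequality gives $v\leq Cd^2$ on the
ball of center $x$ and radius $d$. The Schauder estimates on this ball give
$|\nabla^2v(x)|\leq C$. Since $\nabla^2v=0$ almost everywhere on $\{v=0\}$, we get
$v\in C^{1,1}$. Theorem 1 is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of theorem 2}
We pass to subsequences freely, and $c,C$ denote positive constants independent of
$k$. Being a supremum of continuous functions of $g$, the constant $B_0(g)$ is
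lower semicontinuous for the uniform convergence of metrics.

Fix a point $y$, and any coordinates near $y$ in which $g(y)=\xi$. A sequence of
functions $u_k\geq0$ is called a \emph{bubble}, with centers $y_k\to y$ and scales
$t_k\to0$, if $u_k$ is supported in $B(y_k,(1+o(1))t_k)$ and if, for some
$\alpha_k>0$,
$$\alpha_ku_k(y_k+t_kx)\longrightarrow U\quad\hbox{in }H^1(\R^n).$$
This property is unchanged if $y_k+t_kx$ is replaced by maps
\begin{equation}\label{chart}
\Phi_k(x)=y_k+t_k\big(x+o(1)\big),\qquad o(1)\to0\ \hbox{ in }C^1(B(0,2)).
\end{equation}
In particular we may, and will, change $y_k$ and $t_k$ by $o(t_k)$.

\begin{step}
Let $g_k$ be smooth metrics on $M$, bounded in $C^2$ and converging uniformly to a
smooth metric $g$. Let $u_k$ be extremal for $g_k$. Along a subsequence, one of
the following holds:
\begin{enumerate}
\item[(a)] $g\in\mathcal E$ and $B_0(g_k)\leq B_0(g)+C\|g_k-g\|_\infty$;
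\item[(b)] $(u_k)$ is a bubble.
\end{enumerate}
\end{step}

\noindent Let $v_k=\alpha_ku_k$ be normalized for $h_k=t_k^{-2}g_k$. For
$(u_k,g_k)$ we have $(I_2/I_1^2)^{2/n}=\gamma t_k^{-2}$. Since $J_{g_k}(u_k)>0$,
we also have $A_0I_\nabla/I_2\leq\gamma t_k^{-2}$.

Suppose first that $t_k\geq c$, and take $\|u_k\|_2=1$. Then $(u_k)$ is bounded in
$H^1$ and $|J_{g_k}(u_k)-J_g(u_k)|\leq C\|g_k-g\|_\infty$. By Rellich's theorem, a
weak limit $u$ is not zero and satisfies
$J_g(u)\geq\limsup B_0(g_k)\geq B_0(g)$. This is case (a).

Suppose now that $t_k\to0$. The three integrals of $(v_k,h_k)$ are bounded, and
$$0<J_{h_k}(v_k)=J_{t_k^{-2}g}(v_k)+o(1)\leq t_k^2B_0(g)+o(1).$$
So $I_\nabla\to n\lambda\omega/2$ and $\lambda_{v_k}\to\lambda$. By (\ref{EL}) and
interior elliptic estimates, $v_k$ is bounded in $C^{1,1/2}$, uniformly on the
unit balls of $(M,h_k)$. Let $y_k\to y$ be maximum points of $v_k$, and note that
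$v_k(y_k)\geq I_2/I_1=N/2$. Then $v_k(y_k+t_kx)$ converges in $C^1_{loc}(\R^n)$ to
a Lipschitz function $v\geq0$, which has a positive maximum at $0$. Moreover
$v\in H^1(\R^n)$, $\int v\leq\omega$, and $\Delta v+\lambda v=\lambda$ on
$\{v>0\}$.

Test this equation with the compactly supported function $(v-\delta)_+$, and let
$\delta\to0$. For $(v,\xi)$ we get $I_\nabla=\lambda(I_2-I_1)$. With
$\rho=I_2/I_1>1$, the inequality $J_\xi(v)\leq0$ becomes
$$\frac{\rho^{1+2/n}}{\rho-1}\leq A_0\lambda I_1^{2/n}.$$
The minimum of the left-hand side is $A_0\lambda\omega^{2/n}$, attained only at
$\rho=N/2$. Since $I_1\leq\omega$, we conclude that $v$ is normalized and that
$J_\xi(v)=0$. By \cite{cl}, $v=U$.

It follows that the integral of $v_k$ for $dv_{h_k}$ outside $B(y_k,t_k)$ tends to
$0$. By the uniform Lipschitz bound, $v_k\to0$ uniformly outside this ball. To
locate the support we use the nondegeneracy argument of the obstacle problem
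\cite{caf}. Fix $\delta\in(0,1)$, and suppose that $v_k>0$ at a point whose
$h_k$-distance to $y_k$ exceeds $1+3\delta$. Take coordinates $x$ centered at this
point in which $h_k$ is $C^1$-close to $\xi$. On $\{v_k>0\}\cap B(0,\delta)$ we
have $\Delta_{h_k}v_k\geq\lambda/2$ for large $k$, so
$v_k-\frac{\lambda}{8n}|x|^2$ is subharmonic there. This function is positive at
$0$ and nonpositive where $v_k=0$. Hence $v_k\geq\lambda\delta^2/(8n)$ somewhere on
$\partial B(0,\delta)$, which is impossible for large $k$. So (b) holds.

\begin{step}
Let $t_k\to0$, and let $h_k=\xi+O(t_k^2)$ uniformly on $B(0,2)$. Let
$v_k\in H_0^1(B(0,2))$ be nonnegative and normalized for $h_k$. Assume that
$$v_k\to U\hbox{ in }H^1,\qquad\int xv_k=O(t_k^2),\qquad
J_{h_k}(v_k)\geq J_{h_k}(U)-Ct_k^4 .$$
Then $t_k^{-2}(v_k-U)$ is bounded in $H^1$, and its weak limits lie in $H_0^1(\B)$.
\end{step}

\noindent This is a local stability estimate in the manner of Bianchi and Egnell
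\cite{be}. Let $w_k=v_k-U$, $\rho_k=\|w_k\|_{H^1}+t_k^2$ and $z_k=w_k/\rho_k$. By
(\ref{JL}), $\cL_{h_k}(v_k)-\cL_{h_k}(U)\leq Ct_k^4$. Replacing $h_k$ by $\xi$
changes this difference by $O(t_k^2\rho_k)$, and
$\cL_\xi(v_k)-\cL_\xi(U)=q(w_k)+2\lambda\int_{r>1}w_k$. Therefore
\begin{equation}\label{stab}
q(z_k)+\frac{2\lambda}{\rho_k}\int_{r>1}z_k\leq C\frac{t_k^2}{\rho_k}.
\end{equation}
Since $z_k\geq0$ for $r>1$ and $\rho_k\to0$, every weak limit $z$ of $(z_k)$
vanishes outside $\B$, so that $z\in H_0^1(\B)$.

It remains to exclude $t_k^2/\rho_k\to0$. We have $\int w_k=O(t_k^2)$ and
$\int xw_k=O(t_k^2)$, so in that case $\int z=0$ and $\int xz=0$. By (\ref{stab}),
$q(z)\leq0$, and step 2 gives $z=0$. Then $z_k\to0$ in $L^2$, hence in $H^1$ by
(\ref{stab}). This contradicts $\|z_k\|_{H^1}\to1$.

\begin{step}
Let $g_k\to g$ in $C^\infty$ near $y$, and let $(u_k)$ be any bubble at $y$. For a
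suitable choice of its centers,
$$J_{g_k}(u_k)\leq c_nS_{g_k}(y_k)+\big(d_nQ_g(y)+o(1)\big)t_k^2 .$$
\end{step}

\noindent Consider the function $\eta\mapsto\int d_{g_k}(\eta,\cdot)^2u_k\,dv_{g_k}$
on $\overline B(y_k,t_k)$. After rescaling, it converges uniformly to
$\eta\mapsto\int|\eta-x|^2U$, whose only minimum point is $0$. So it has a minimum
point at distance $o(t_k)$ from $y_k$, which we take as the new $y_k$. Let
$\Phi_k(x)=\exp_{y_k}(t_kx)$, for the metric $g_k$ and orthonormal frames
converging to the coordinate frame. Set $h_k=t_k^{-2}\Phi_k^*g_k$ and
$v_k=\alpha_ku_k\circ\Phi_k$. Multiplying $t_k$ and $\alpha_k$ by $1+o(1)$, we may
assume that $v_k$ is normalized. By the choice of $y_k$, $\int xv_k\,dv_{h_k}=0$.

By (\ref{JL}) and (\ref{exp}), $J_{h_k}(U)=c_nS_{g_k}(y_k)t_k^2+O(t_k^4)$. If the
claim failed along a subsequence, step 7 would therefore apply to this
subsequence. Then $v_k=U+t_k^2z_k$ with $z_k\rightharpoonup z\in H_0^1(\B)$, and
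the normalization gives $z\in\mathcal A$. In (\ref{exp}) the integral over
$\{r>1\}$ is nonnegative, and $G$ is weakly lower semicontinuous. By (\ref{JL}),
with $e_1=e_2=0$, and by step 3,
$$\limsup\frac{J_{h_k}(v_k)-c_nS_{g_k}(y_k)t_k^2}{t_k^4}\leq
-\Lambda\Big(G(z)+\int\ell\theta_4\Big)\leq d_nQ_g(y).$$
As $J_{h_k}(v_k)=t_k^2J_{g_k}(u_k)$, this is a contradiction.

\begin{step}
There is a continuous function $K$, positive on $\B$, with $\int_\B K=1$, which has
the following property. In case (b) of step 6, let $g'$ be a smooth metric near $y$
with $g'(y)=g(y)$. Then there are maps $\Phi_k$ as in (\ref{chart}), balls
$D_k=B(y_k,(1+o(1))t_k)$ containing $\Phi_k(\B)$, and a bubble $(u_k')$ with the
same centers and scales as $(u_k)$, such that
\begin{equation}\label{comp}
B_0(g_k)=J_{g'}(u_k')+c_n\int_\B K\,(S_{g_k}-S_{g'})\circ\Phi_k+O(\sigma_kt_k^2),
\end{equation}
where $\sigma_k=\|g_k-g'\|_{C^2(D_k)}$. In particular, for $g'=\xi$,
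\begin{equation}\label{flat}
B_0(g_k)\leq c_n\int_\B K\,S_{g_k}\circ\Phi_k+O(t_k^2).
\end{equation}
\end{step}

\noindent\textbf{a-} \emph{The kernel.} By (\ref{JL}), the derivative of
$h\mapsto J_h(U)$ at $\xi$, in the direction of a symmetric tensor $H$, is
$$J'(H)=-\Lambda\int T_{ij}H_{ij},\qquad T=\tfrac12\ell\,\xi-dU\otimes dU .$$
Let $\kappa(r)=\int_r^\infty sm(s)\,ds$. This is a $C^2$ function on $\R^n$,
positive in $\B$ and zero outside. From $\nabla\kappa=-mx$ we get
$\nabla^2\kappa=-m\xi+dU\otimes dU$. The first identity of step 1 then reads
$$T=(\Delta\kappa)\xi-\nabla^2\kappa .$$
The linearization of the scalar curvature at $\xi$ is
$S'(H)=\partial_i\partial_jH_{ij}-\Delta\,\mathrm{tr}H$. With
$K=\Lambda\kappa/c_n$, two integrations by parts give
\begin{equation}\label{ker}
J'(H)=c_n\int_\B K\,S'(H).
\end{equation}
By step 1, $\int\kappa=\omega\la r^2m\ra=\frac\omega N\la r^2\psi'^2\ra
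=c_n/\Lambda$. Hence $\int K=1$.
\medskip

\noindent\textbf{b-} \emph{Choice of charts.} For a metric $\tilde g$, with
Christoffel symbols $\Gamma$, and a point $\eta$, let
$$\pi_{\tilde g,\eta}(x)=\eta+Ax-\tfrac12\Gamma(\eta)(Ax,Ax),\qquad
A=\tilde g(\eta)^{-1/2}.$$
The coefficients of this polynomial map depend smoothly on the $1$-jet of
$\tilde g$ at $\eta$, and $\pi_{\tilde g,\eta}^*\tilde g$ has the same $1$-jet as
$\xi$ at $0$. Set
$$\Phi_k(x)=\pi_{g_k,y_k}\big(t_k(x+x_k)\big),\qquad h_k=t_k^{-2}\Phi_k^*g_k,\qquad
v_k=\alpha_ku_k\circ\Phi_k .$$
Here $t_k,\alpha_k$ are such that $v_k$ is normalized, and $x_k\to0$ is such that
$\int xv_k=0$. From now on $y_k$ denotes $\Phi_k(0)$. Since $(g_k)$ is bounded in
$C^2$, we have $h_k=\xi+O(t_k^2)$ in $C^2(B(0,2))$. Since $u_k$ is extremal,
$J_{h_k}(v_k)\geq J_{h_k}(U)$. By step 7, $\|v_k-U\|_{H^1}=O(t_k^2)$.

Choose balls $\Omega_k=B(0,1+o(1))$ containing $\overline\B$ and the support of
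$v_k$, and then balls $D_k\supset\Phi_k(\Omega_k)$ as in the statement. Let
$\Psi_k=\pi_{g',y_k}\circ\pi_{g_k,y_k}^{-1}$. This map fixes $y_k$, its
differential at $y_k$ tends to the identity, and $\Psi_k-\mathrm{id}=O(\sigma_k)$
in $C^3$ on a fixed neighbourhood of $y$. Thus $u_k'=u_k\circ\Psi_k^{-1}$ is a
bubble. The tensor $g_k-\Psi_k^*g'$ is $O(\sigma_k)$ in $C^2(D_k)$, and its $1$-jet
at $y_k$ vanishes. Setting $h_k'=t_k^{-2}\Phi_k^*\Psi_k^*g'$, we obtain
$$H_k:=h_k-h_k'=O(\sigma_kt_k^2)\quad\hbox{in }C^2(\Omega_k).$$

\noindent\textbf{c-} \emph{Comparison.} The derivative of $J_h(v)$ with respect to
$h$ is a Lipschitz function of $(h,v)\in L^\infty\times H_0^1(B(0,2))$ near
$(\xi,U)$. Also, the scalar curvature is a smooth function of the $2$-jet of the
metric. Hence
$$J_{h_k}(v_k)-J_{h_k'}(v_k)=J'(H_k)+O(\sigma_kt_k^4),\qquad
S_{h_k}-S_{h_k'}=S'(H_k)+O(\sigma_kt_k^4).$$
We use (\ref{ker}) and divide by $t_k^2$:
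$$B_0(g_k)-J_{g'}(u_k')=c_n\int_\B K\,(S_{g_k}-S_{g'}\circ\Psi_k)\circ\Phi_k
+O(\sigma_kt_k^2).$$
The function $(S_{g'}\circ\Psi_k-S_{g'})\circ\Phi_k$ vanishes at $0$, and its
Hessian is $O(\sigma_kt_k^2)$. Its linear part has integral zero against the
radial function $K$. This proves (\ref{comp}). Inequality (\ref{flat}) follows
since $J_\xi\leq0$.
\medskip

Let $\mathcal Q$ be the set of metrics $g$ such that $Q_g<0$ at every maximum point
of $S_g$. It is open, since $M$ is compact. Let
$\mathcal N=\mathcal Q\setminus\mathcal E$. We now construct metrics in
$\mathcal N$.

Fix a radial function $\beta\in C_c^\infty(\B)$ with $\int\beta=0$, such that
$\beta=1-r^2$ near $0$ and $\beta<1$ for $r>0$. Since $\int\beta=0$, there is a
radial $F\in C_c^\infty(\B)$ with $-2(n-1)\Delta F=\beta$. Given a metric $g$, take
normal coordinates at a maximum point $p$ of $S_g$, and set
$$g_{s,\eps}=e^{2s\eps^2F(x/\eps)}g .$$
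Recall that
\begin{equation}\label{conf}
S_{e^{2f}g}=e^{-2f}\big(S_g-2(n-1)\Delta_gf-(n-1)(n-2)|\nabla f|_g^2\big).
\end{equation}
Hence $S_{g_{s,\eps}}=S_g+s\beta_{s,\eps}(x/\eps)$, where $\beta_{s,\eps}$ is
supported in $\B$ and $\beta_{s,\eps}=\beta+O(\eps^2)$ in $C^2$. Here and below,
the estimates are uniform for $s>0$ bounded. Moreover $\nabla\beta_{s,\eps}(0)=0$.
Indeed $\nabla S_g(p)=0$, and for a smooth radial $f$ we have $\nabla f(0)=0$ and
$\Delta_gf=\Delta_\xi f+O(r^2)$. Let $\delta_{s,\eps}=s\beta_{s,\eps}(0)
=s(1+O(\eps^2))$. For small $\eps$ we get, on all of $M$,
\begin{equation}\label{peak}
S_{g_{s,\eps}}-S_g\leq\delta_{s,\eps}-cs\min\big(\eps^{-2}d_g(p,\cdot)^2,1\big),
\end{equation}
with equality at $p$. So $p$ is the only maximum point of $S_{g_{s,\eps}}$, and
\begin{equation}\label{Qs}
\max S_{g_{s,\eps}}=\max S_g+\delta_{s,\eps},\qquad
Q_{g_{s,\eps}}(p)=Q_g(p)-2ns\eps^{-2}+O(s).
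\end{equation}

\begin{step}
\begin{enumerate}
\item[(1)] If $g\notin\mathcal H$, then for all small $\eps$ we have
$g_{s,\eps}\in\mathcal N$ for every $s\in(0,1]$.
\item[(2)] If $g$ is arbitrary and $c_n(\max S_g+s)>B_0(g)$, then
$g_{s,\eps}\in\mathcal N$ for all small $\eps$.
\end{enumerate}
\end{step}

\noindent In case (1), $Q_g(p)\leq0$ by theorem 1. In case (2), $s>0$ is fixed. In
both cases (\ref{Qs}) shows that $g_{s,\eps}\in\mathcal Q$ for small $\eps$.

Suppose that $g_k=g_{s_k,\eps_k}$ has an extremal function $u_k$, where
$\eps_k\to0$, and where $s_k\in(0,1]$ in case (1) and $s_k=s$ in case (2). Write
$\delta_k=\delta_{s_k,\eps_k}$. By (\ref{low}),
\begin{equation}\label{lowk}
B_0(g_k)\geq c_n(\max S_g+\delta_k),
\end{equation}
and in both cases the right-hand side is at least $B_0(g)+cs_k$. The metrics $g_k$
satisfy $\|g_k-g\|_{C^2}=O(s_k)$ and $\|g_k-g\|_\infty=O(s_k\eps_k^2)$. So step 6
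applies, its case (a) is excluded, and $(u_k)$ is a bubble.

In case (1) we apply (\ref{comp}) with $g'=g$, noting that
$J_g(u_k')\leq B_0(g)=c_n\max S_g$. In case (2) we apply (\ref{flat}). Either way,
$$B_0(g_k)\leq c_n\max S_g+c_n\int_\B K\,(S_{g_k}-S_g)\circ\Phi_k+Cs_kt_k^2 .$$
Let $e$ be a unit vector. For large $k$, at least one of the two balls
$B(\pm e/2,1/4)$ is mapped by $\Phi_k$ to a set at distance at least $t_k/5$ from
$p$. Since $K>0$ and $\int K=1$, (\ref{peak}) gives
$$B_0(g_k)\leq c_n(\max S_g+\delta_k)
+s_kt_k^2\Big(C-c\min(\eps_k^{-2},t_k^{-2})\Big).$$
For large $k$ this contradicts (\ref{lowk}).

\begin{step}
End of the proof of theorem 2.
\end{step}

\noindent We first show that
\begin{equation}\label{closed}
g_k\in\mathcal E,\quad g_k\to g\hbox{ in }C^\infty,\quad g\in\mathcal Q
\qquad\Longrightarrow\qquad g\in\mathcal E .
\end{equation}
Otherwise, extremal functions for $g_k$ form a bubble by step 6. By (\ref{low}) and
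step 8,
$$c_n\max S_{g_k}\leq B_0(g_k)\leq c_nS_{g_k}(y_k)+(d_nQ_g(y)+o(1))t_k^2 .$$
Then $y$ is a maximum point of $S_g$ and $Q_g(y)\geq0$, contrary to
$g\in\mathcal Q$. This proves (\ref{closed}), and shows that $\mathcal N$ is open.
The set $\mathcal H$ is also open, since $B_0$ is lower semicontinuous.

(i) Letting $s\to0$ in step 10 (1), we see that every metric outside $\mathcal H$
lies in $\overline{\mathcal N}$. Such a metric is not interior to $\mathcal E$.
Moreover $\mathcal E\setminus\mathcal H$ is contained in the boundary of the open
set $\mathcal N$, which is nowhere dense.

(ii) The set $\mathcal N$ has the required properties by step 10 (2), since
$g_{s,\eps}\to g$ in $C^1$ as $\eps\to0$.

(iii) By the uniformization theorem and the solution of the Yamabe problem
\cite{lp}, the conformal class contains a metric $g$ of constant scalar curvature.
By theorem 1, $g\in\mathcal H$. Choose $0<s_1<s_2$ with
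$c_n(S_g+s_1)<B_0(g)<c_n(S_g+s_2)$, and fix $\eps$ small. Then
$g_{s_1,\eps}\in\mathcal H$, by (\ref{Qs}) and lower semicontinuity. Also
$g_{s_2,\eps}\notin\mathcal E$ by step 10, and $g_{s,\eps}\in\mathcal Q$ for all
$s\in[s_1,s_2]$ by (\ref{Qs}). In $[s_1,s_2]$, the set of $s$ with
$g_{s,\eps}\in\mathcal H$ is open and nonempty. The set of $s$ with
$g_{s,\eps}\in\mathcal E$ is closed by (\ref{closed}), and it omits $s_2$. By
connectedness these two sets differ. Theorem 2 is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of theorem 3}
Let $S_0=S_{\hat g}(p)>0$, and use normal coordinates for $\hat g$ at $p$. There is
a metric $g$ on $M$, equal to $\xi$ near $p$, such that
\begin{equation}\label{back}
c_n\max S_g\leq B_0(g)<c_nS_0 .
\end{equation}
Indeed, take any metric equal to $\xi$ near $p$ and multiply it by $R^2$, with $R$
large. This divides $B_0$ by $R^2$. Then pull it back by a diffeomorphism of $M$
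equal to $x\mapsto x/R$ near $p$.

\begin{step}
For small $\eps$ there are smooth metrics $g_\eps$ on $M$, bounded in $C^2$ and
converging uniformly to $g$, such that:
\begin{enumerate}
\item[(1)] $g_\eps=\hat g$ on $B(0,\eps)$, and
$\|g_\eps-\hat g\|_{C^2(B(0,r_\eps\eps))}\to0$ whenever $r_\eps\to1$;
\item[(2)] $S_{g_\eps}\leq S_{\hat g}\leq S_0$ on $B(0,3\eps)$;
\item[(3)] for each $\rho>1$,
$\ \limsup_{\eps\to0}\ \sup_{M\setminus B(0,\rho\eps)}S_{g_\eps}<S_0$.
\end{enumerate}
\end{step}

\noindent We first lower the scalar curvature by a conformal factor. Then we glue
with a logarithmic cut-off, a standard device (see for instance \cite{kob}). Let
$\phi$ be a smooth convex function with $\phi=0$ on $[0,1]$, $\phi'>0$ on
$(1,\infty)$ and $\phi'=1$ on $[4,\infty)$. Set $f(x)=\phi(r^2)$ and
$f_\eps=\eps^2f(x/\eps)$. Given $\eta>0$, there is $\chi\in C_c^\infty(\R^n)$ such
that
$$0\leq\chi\leq1,\qquad\chi=1\hbox{ on }B(0,3),\qquad
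r|\nabla\chi|+r^2|\nabla^2\chi|\leq\eta .$$
It suffices to take a slowly varying function of $\log r$. We set
$$g_\eps=\xi+\chi(x/\eps)\big(e^{2f_\eps}\hat g-\xi\big)$$
near $p$, and $g_\eps=g$ elsewhere.

Let $H_0$ be the quadratic term in the Taylor expansion of $\hat g$ at $0$, and let
$H=H_0+2f\xi$. Then $\eps^{-2}(g_\eps(\eps x)-\xi)\to\chi H$ in
$C^\infty_{loc}$. This gives the $C^2$ bound and the uniform convergence. Property
(1) holds because $f$ is smooth and vanishes on $\overline\B$. On $B(0,3\eps)$ we
have $f_\eps\geq0$, $S_{\hat g}>0$ and
$$\Delta_{\hat g}f_\eps=\phi'\,\Delta_{\hat g}r^2
+\eps^{-2}\phi''\,|\nabla r^2|_{\hat g}^2\geq0,$$
so (2) follows from (\ref{conf}).

Finally, $S_{g_\eps}(\eps x)\to S'(\chi H)$ uniformly on the support of $\chi$. We
have $S'(H)=S_0-2(n-1)\Delta f$. This is less than $S_0$ for $r>1$, and equal to
$S_0-4n(n-1)$ for $r\geq2$. For $r\geq3$ we have $|H|+r|\nabla H|\leq Cr^2$, hence
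$$S'(\chi H)\leq\max\big(S_0-4n(n-1),0\big)+C\eta ,$$
with $C$ independent of $\chi$. We fix $\eta$ so small that this is less than
$S_0$. Then $S'(\chi H)<S_0$ for all $r>1$. Together with (\ref{back}), this gives
(3).

\begin{step}
End of the proof of theorem 3.
\end{step}

\noindent By step 12, $\max S_{g_\eps}=S_{g_\eps}(p)=S_0$ for small $\eps$. It
remains to show that $g_\eps$ has no extremal function for small $\eps$. Suppose
that $u_k$ is extremal for $g_k=g_{\eps_k}$, with $\eps_k\to0$. By (\ref{low}) and
(\ref{back}), $B_0(g_k)\geq c_nS_0>B_0(g)$. Hence $(u_k)$ is a bubble at some point
$y$, by step 6. If $y=p$, we use the coordinates fixed above. By (\ref{flat}),
$$\int_\B K\,(S_0-S_{g_k})\circ\Phi_k\longrightarrow0 .$$
The integrand is nonnegative and $K>0$. So (3) shows that, for each $\rho>1$, the
measure of $\{x\in\B:\Phi_k(x)\notin B(0,\rho\eps_k)\}$ tends to $0$. In particular
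$y=p$.

Write $y_k=|y_k|e_k$ with $|e_k|=1$, and fix $\delta\in(0,1)$. For large $k$, the
cap $\{x\in\B:x\cdot e_k>1-\delta\}$ contains a point which $\Phi_k$ maps into
$B(0,\rho\eps_k)$. Thus $|y_k|+(1-\delta-o(1))t_k\leq\rho\eps_k$. As $\delta$ and
$\rho$ are arbitrary,
$$|y_k|+t_k\leq(1+o(1))\eps_k .$$

We now apply (\ref{comp}) with $g'=\hat g$. The balls $D_k$ lie in
$B(0,(1+o(1))\eps_k)$. Hence $\sigma_k\to0$ by (1), and the integral in
(\ref{comp}) is nonpositive by (2). Applying step 8 to the fixed metric $\hat g$
and the bubble $(u_k')$, we get
$$c_nS_0\leq B_0(g_k)\leq J_{\hat g}(u_k')+o(t_k^2)\leq
c_nS_0+\big(d_nQ_{\hat g}(p)+o(1)\big)t_k^2 .$$
This is impossible since $Q_{\hat g}(p)<0$. Theorem 3 is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{be} {\sc G.~Bianchi, H.~Egnell} -- A note on the Sobolev inequality,
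{\em J. Funct. Anal. 100 (1991), 18--24.}

\bibitem{caf} {\sc L.~A.~Caffarelli} -- The obstacle problem revisited,
{\em J. Fourier Anal. Appl. 4 (1998), 383--402.}

\bibitem{cl} {\sc E.~A.~Carlen, M.~Loss} -- Sharp constant in Nash's inequality,
{\em Internat. Math. Res. Notices (1993), no.~7, 213--215.}

\bibitem{cd} {\sc J.~Ceccon, C.~E.~Dur\'an} -- Sharp constants in Riemannian
$L^p$-Gagliardo--Nirenberg inequalities, {\em arXiv:1307.8039.}

\bibitem{cha} {\sc Ll.~G.~Chambers} -- An upper bound for the first zero of Bessel
functions, {\em Math. Comp. 38 (1982), 589--591.}

\bibitem{chl} {\sc L.~Cheng, Z.~Lu} -- Local rigidity for the sharp Nash
inequality, {\em arXiv:2610.32560.}

\bibitem{dd} {\sc Z.~Djadli, O.~Druet} -- Extremal functions for optimal Sobolev
inequalities on compact manifolds, {\em Calc. Var. Partial Differential Equations
12 (2001), 59--84.}

\bibitem{dhv} {\sc O.~Druet, E.~Hebey, M.~Vaugon} -- Optimal Nash's inequalities on
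Riemannian manifolds: the influence of geometry, {\em Internat. Math. Res. Notices
(1999), no.~14, 735--779.}

\bibitem{gray} {\sc A.~Gray} -- The volume of a small geodesic ball of a Riemannian
manifold, {\em Michigan Math. J. 20 (1973), 329--344.}

\bibitem{heb} {\sc E.~Hebey} -- Nonlinear Analysis on Manifolds: Sobolev Spaces and
Inequalities, {\em Courant Lecture Notes 5, 1999.}

\bibitem{hv} {\sc E.~Hebey, M.~Vaugon} -- From best constants to critical
functions, {\em Math. Z. 237 (2001), 737--767.}

\bibitem{h1} {\sc E.~Humbert} -- Best constants in the $L^2$-Nash inequality,
{\em Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 621--646.}

\bibitem{h2} {\sc E.~Humbert} -- Extremal functions for the sharp $L^2$-Nash
inequality, {\em Calc. Var. Partial Differential Equations 22 (2005), 21--44;
arXiv:0706.0167.}

\bibitem{kob} {\sc O.~Kobayashi} -- Scalar curvature of a metric with unit volume,
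{\em Math. Ann. 279 (1987), 253--265.}

\bibitem{lp} {\sc J.~M.~Lee, T.~H.~Parker} -- The Yamabe problem,
{\em Bull. Amer. Math. Soc. 17 (1987), 37--91.}

\bibitem{qw} {\sc C.~K.~Qu, R.~Wong} -- ``Best possible'' upper and lower bounds
for the zeros of the Bessel function $J_\nu(x)$, {\em Trans. Amer. Math. Soc. 351
(1999), 2833--2859.}

\end{thebibliography}
\end{document}
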